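\documentclass[reqno,10pt]{amsart}

\usepackage{amssymb}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{MainTheorem}{Theorem}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}

\DeclareMathOperator{\vp}{vp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Normed spaces with almost minimal volume product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{AMS 2020 {\it Mathematics subject classification}: 52A40, 52A38, 46B07, 53C60.}

\begin{document}

\begin{abstract}
We prove a dimension-free stability theorem for Mahler's inequality: an $n$-dimensional normed space with volume product $(4+o(1))^n/n!$ contains almost isometric copies of $\ell_1^k$ with $k\to\infty$. Hence a Banach space has non-trivial type if and only if its subspaces exceed Mahler's bound by an exponential factor. We deduce lower bounds for the dual surface area of the unit sphere in terms of its girth.
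\end{abstract}

\maketitle

\section{Introduction and statement of main results}

The {\it volume product} of an $n$-dimensional normed space $V$ with unit ball $B$ is $\vp(B):=|B|\,|B^\circ|$, where $B^\circ\subset V^*$ is the dual ball and volumes are taken with respect to dual Lebesgue measures. It compares the two classical definitions of volume on $V$: the ratio of the Holmes-Thompson volume to the Busemann volume is $\vp(B)/\omega_n^2$, with $\omega_n$ the volume of the Euclidean unit ball \cite{alvarez_thompson}. Its range is given by
\begin{equation}\label{eq_range}
\frac{4^n}{n!}\leq \vp(B)\leq \omega_n^2=\frac{(2\pi-o(1))^n}{n!}.
\end{equation}
The upper bound is the Blaschke-Santal\'o inequality. The lower bound was conjectured by Mahler. It was obtained up to exponential factors by Bourgain and Milman \cite{bourgain_milman} and by Kuperberg \cite{kuperberg}, and for $n=3$ by Iriyeh and Shibata \cite{iriyeh_shibata}. A proof in all dimensions was recently given by OpenAI \cite{openai_mahler}, see also \cite{openai_balls}. Equality holds only for {\it Hanner polytopes}, the unit balls of the spaces built from lines by $\ell_1$- and $\ell_\infty$-sums.

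What can be said about a space which almost attains the lower bound? Stability theorems are known near Hanner polytopes \cite{kim,nprz}, for zonoids \cite{boroczky_hug} and for unconditional bodies \cite{kim_zvavitch}. They concern a fixed dimension. As $n$ grows, the meaningful quantity in \eqref{eq_range} is the base $(n!\vp(B))^{1/n}\in[4,2\pi)$, and one would like to know which spaces have base close to $4$. This is a much weaker hypothesis: it does not even notice an arbitrary $\ell_\infty$-summand of dimension $o(n)$. The classical estimate at this scale is $\vp(B)\geq K(V)^{-n}\omega_n^2$, where $K(V)$ is the $K$-convexity constant (see \cite{pisier_book}, Chapter 3). It gives a base larger than $4$ only if $K(V)<\pi/2$.

Let us say that $V$ {\it contains $\ell_1^k$ up to $\eps$} if there are $x_1,\ldots,x_k\in B$ with $\|\sum a_ix_i\|\geq(1-\eps)\sum|a_i|$ for all real $a_i$. Our main theorem states that every space with base close to $4$ has a section of large dimension which is almost a cross-polytope.

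\begin{MainTheorem}[Almost minimizers]\label{mainthm_l1}
For all $k\in\mathbb N$ and $0<\eps<1$ there are $c>0$ and $n_0$ with the following property. If $(V,B)$ is a normed space of dimension $n\geq n_0$ and
\begin{displaymath}
\vp(B)\leq\frac{(4+c)^n}{n!},
\end{displaymath}
then both $V$ and $V^*$ contain $\ell_1^k$ up to $\eps$.
\end{MainTheorem}

By theorems of Pisier \cite{pisier73,pisier82}, a Banach space fails to contain $\ell_1^k$ up to $\eps$ for some $k$ and $\eps$ if and only if it has non-trivial type, if and only if it is $K$-convex. So the threshold $\pi/2$ may be replaced by any finite number, and this characterizes $K$-convexity.

\begin{Corollary}\label{cor_type}
An infinite-dimensional real Banach space has non-trivial type if and only if there are $c>0$ and $n_0$ such that $\vp(B)\geq(4+c)^n/n!$ for the unit ball $B$ of each of its subspaces of finite dimension $n\geq n_0$.
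\end{Corollary}

This applies, for example, to every uniformly convex space, under any equivalent norm.

We apply these results to the geometry of the unit sphere. The {\it girth} of $V$ is the infimum of the lengths of centrally symmetric closed curves in $\partial B$; it is always at least $4$ \cite{schaeffer}. Faifman \cite{faifman} considered the smaller metric on $\partial B$ obtained from the quotient norms on $T_p\partial B\cong V/\R p$, and the corresponding {\it quotient girth}. The volume of this metric with respect to a definition of volume $\mu$ is Bernig's {\it dual surface area} $\tilde A_\mu(B)$. Using his dual isoperimetrix, Bernig \cite{bernig} showed that ellipsoids are the only maximizers of the Busemann dual surface area and of the quotient girth, whose maximum is $2\pi$. Our second theorem gives bounds in the opposite direction for the Holmes-Thompson volume $\mu^{ht}$, hence also for the larger Busemann volume. They are of systolic type: a long girth forces a large area.

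\begin{MainTheorem}[Girth and dual surface area]\label{mainthm_girth}
For each $0<\eps<1$ there are $c>0$ and $n_0$ such that the following holds for all normed spaces $(V,B)$ of dimension $n\geq n_0$.
\begin{enumerate}
\item If the girth or the quotient girth is at least $4+\eps$, then
\begin{displaymath}
\omega_{n-1}\tilde A_{\mu^{ht}}(B)\geq\vp(B)\geq\frac{(4+c)^n}{n!}.
\end{displaymath}
\item If the quotient girth is at least $2\pi-c$, then
\begin{displaymath}
\omega_{n-1}\tilde A_{\mu^{ht}}(B)\geq\vp(B)\geq\frac{(2\pi-\eps)^n}{n!}.
\end{displaymath}
\end{enumerate}
\end{MainTheorem}

The proof of Theorem \ref{mainthm_l1} has three ingredients. The first is a weighted form of Mahler's inequality, which we obtain by adapting the complex-analytic method of \cite{openai_mahler,openai_balls}. The second is that, for an almost minimizer, many points of $B^\circ$ are almost normed by vectors from one thin cap of $B$. The third is a concentration property of a large part of $B^\circ$, which relies on the solution of the slicing problem \cite{klartag_lehec} and turns ``many'' into ``almost all''. The argument is indirect and gives no value for $c$. It does not determine the exact minimum of the dual surface area, which was left open in \cite{bernig}.

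\section{Dual surface area and covering numbers}

This section collects the facts from convex geometry that we need. General references are \cite{pisier_book,schneider}. We write $h_K$ and $\rho_K$ for the support function and the radial function of $K$, and $N(K,L)$ for the least number of translates of $L$ covering $K$. Symmetric always means symmetric about the origin.

Bernig \cite{bernig} showed that the dual isoperimetrix of $\mu^{ht}$ is the intersection body $I(B^\circ)$ divided by $\omega_{n-1}$. This means that $\omega_{n-1}\tilde A_{\mu^{ht}}(B)$ is the integral of $\rho_{I(B^\circ)}$ over $\partial B$ with respect to the cone measure of total mass $n|B|$. For $v\in\partial B$, the number $\rho_{I(B^\circ)}(v)$ is the density at $0$ of the image of Lebesgue measure under the map $B^\circ\to[-1,1]$, $\xi\mapsto\ip{\xi}{v}$. By Brunn's theorem it lies between $\frac12|B^\circ|$ and $\frac n2|B^\circ|$. Hence
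\begin{equation}\label{eq_area}
\frac n2\vp(B)\leq\omega_{n-1}\tilde A_{\mu^{ht}}(B)\leq\frac{n^2}2\vp(B).
\end{equation}

We will use two deep results on ellipsoids. The letters $c_1,c_2,c_3$ denote universal constants.

\begin{Theorem}[Slicing theorem, \cite{klartag_lehec}]\label{thm_slicing}
If $\Sigma$ is the covariance matrix of the uniform probability measure on a convex body $K\subset\R^n$, then $\sqrt{\det\Sigma}\leq c_1^n|K|$.
\end{Theorem}

\begin{Theorem}[Regular $M$-ellipsoids, \cite{pisier_book}, Chapter 7]\label{thm_pisier}
For each symmetric convex body $K\subset\R^n$ there is a centered ellipsoid $D$ such that $N(K,tD)$ and $N(D,tK)$ are at most $e^{c_2n/t}$ for all $t\geq1$.
\end{Theorem}

\begin{Lemma}\label{lemma_cover}
For each $0<s\leq1$ there is $r>0$ such that the following holds in every dimension. If $K\subset\R^n$ is a symmetric convex body with covariance matrix $\Sigma$ and $E:=\{\xi:\ip{\Sigma^{-1}\xi}{\xi}\leq2n\}$, then
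\begin{displaymath}
|K\cap E|\geq\tfrac12|K|,\qquad N(2K\cap rE,sK)\leq e^{sn}.
\end{displaymath}
\end{Lemma}

\proof
The first assertion is Markov's inequality. By the volumetric estimate $N(E,K)\leq|3E|/|E\cap K|$ and the two theorems above, $N(E,D)\leq c_3^n$.

Regard $D$ as the Euclidean unit ball. For $r<1$, let $U$ be the span of those semi-axes of $E$ whose length is at least $r^{-1/2}$. Projecting onto $U$ and comparing volumes gives $\dim U\leq2n\log c_3/\log(1/r)$. Moreover $rE\subset U+\sqrt rD$.

If $\sqrt r\leq s/4$, then $\sqrt rD$ is covered by at most $e^{4c_2n\sqrt r/s}$ sets $z+\frac s4K$. In the norm of $K$, each point of $2K\cap(U+z+\frac s4K)$ is within $s/4$ of $(U+z)\cap3K$. The last set has diameter at most $6$, so it is covered by $(1+24/s)^{\dim U}$ translates of $\frac s2K$. Therefore
\begin{displaymath}
\frac1n\log N(2K\cap rE,sK)\leq\frac{4c_2\sqrt r}{s}+\frac{2\log c_3\,\log(1+24/s)}{\log(1/r)},
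\end{displaymath}
and the right hand side tends to $0$ with $r$.
\endproof

\section{The weighted volume product}

\begin{Definition}
Let $w:[-1,1]\to(0,\infty)$ be even and continuous. The weighted polar body of $B$ at the point $x\in B$ is
\begin{displaymath}
B^w_x:=\conv\{w(\ip bx)\,b:\ b\in B^\circ\}.
\end{displaymath}
\end{Definition}

\begin{Proposition}[Weighted Mahler inequality]\label{prop_weighted}
We have
\begin{displaymath}
\int_B|B^w_x|\,dx\geq\frac1{n!}\left(4\int_0^1w(t)\,dt\right)^n.
\end{displaymath}
\end{Proposition}

For $w=1$ this is the lower bound in \eqref{eq_range}. The scheme of the proof, in which high powers of a conformal map are composed with the facet functionals and inserted into a Monge-Amp\`ere mass estimate, is that of \cite{openai_mahler,openai_balls}. We only let the planar domain depend on $w$; such domains appear in Gross's conformal Skorokhod embedding \cite{gross}. The mass estimate is the following case of the monotonicity and comparison theorems for Lelong numbers.

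\begin{Theorem}[\cite{demailly}, Chapter III, (5.5) and (7.1)]\label{thm_lelong}
Let $\Omega\subset\C^n$ be a pseudoconvex domain and $f:\Omega\to\C^m$ a holomorphic map. Suppose that $f^{-1}(0)=\{0\}$, that $|f(z)|=O(|z|^N)$ near $0$, and that $\{|f|\leq r\}$ is compact for all $r<1$. Then
\begin{displaymath}
\frac{n!}{(\pi N)^n}\int_{\{|f|<1\}}\det\left(\frac{\partial^2|f|^2}{\partial z_j\partial\bar z_l}\right)dx\,dy\geq1,\qquad z=x+iy.
\end{displaymath}
\end{Theorem}

\proof[Proof of Proposition \ref{prop_weighted}]
We may assume that $V=\R^n$ and $\int_{-1}^1w=1$. Take non-zero $b_1,\ldots,b_m\in B^\circ$ spanning $V^*$ and put
\begin{displaymath}
P:=\{x:|\ip{b_j}x|\leq1\text{ for all }j\},\qquad Q_w(x):=\conv\{\pm w(\ip{b_j}x)b_j\}.
\end{displaymath}
We have $Q_w(x)\subset B^w_x$ on $B$ and $Q_w(x)\subset(\max w)B^\circ$ on $P$. Since $|P\setminus B|$ can be made arbitrarily small, it is enough to prove that
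\begin{equation}\label{eq_polytope}
\int_P|Q_w(x)|\,dx\geq\frac{2^n}{n!}.
\end{equation}

We first prove \eqref{eq_polytope} for special unbounded weights. Let $p$ be an odd real polynomial with $p(1)=1$ and $p'>0$ on $[-1,1]$. Put $q(\theta):=p(\cos\theta)$, and let $w=w_p$ be the density of $q(\theta)$ for uniformly distributed $\theta$. Thus $w(q(\theta))=-1/(\pi q'(\theta))$ for $0<\theta<\pi$.

Let $F$ be the odd real polynomial with $\re F(e^{i\theta})=q(\theta)$. The harmonic function $H(\zeta):=\im(\zeta F'(\zeta))$ vanishes on the real axis and equals $-q'>0$ on the open upper unit semicircle. It is therefore positive on the upper half disc. Since $H=|\zeta|\,\partial_{|\zeta|}\im F$, the function $\im F$ is positive on this half disc and on the open semicircle. So $F$ maps the unit circle injectively onto the boundary of a domain
\begin{displaymath}
\Delta=\{t+is:\ |t|<1,\ |s|<h(t)\},\qquad h>0.
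\end{displaymath}
By the argument principle, $F$ maps the unit disc biholomorphically onto $\Delta$. Let $g$ be the inverse map and $G:=|g|^2$. Both $g$ and $g'$ extend continuously to $\bar\Delta\setminus\{\pm1\}$, and
\begin{displaymath}
\partial_sG=2\,(H\circ g)\,|g'|^2.
\end{displaymath}

For $N\in\mathbb N$ set
\begin{displaymath}
a_N:=|(g^N)'|^2=N^2G^{N-1}|g'|^2,\qquad J_N(t,s):=\int_0^sa_N(t+iu)\,du.
\end{displaymath}
Fix $0<\eta<1$ and consider the points of $\Delta$ with $|t|\leq1-\eta$ and $s\geq0$. There $\partial_sG\geq0$, and on the upper boundary $H\circ g=1/(\pi w(t))$. By compactness there is $r<1$ such that $a_N\leq(1+\eta)\frac{\pi N}2w(t)\,\partial_s(G^N)$ where $G\geq r$. Where $G<r$, the functions $a_N$ tend to $0$ uniformly. Integrating, and using the symmetry in $s$, we get
\begin{equation}\label{eq_J}
|J_N(t,s)|\leq(1+\eta)\frac{\pi N}2\,w(t)\,G(t+is)^N+o(1),\qquad N\to\infty,
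\end{equation}
uniformly for $t+is\in\Delta$ with $|t|\leq1-\eta$.

Theorem \ref{thm_lelong} applies to $\Omega:=\{z:\ip{b_j}z\in\Delta\text{ for all }j\}$ and $f_j(z):=g(\ip{b_j}z)^N$. It yields
\begin{equation}\label{eq_mass}
1\leq\frac{n!}{(\pi N)^n}\int_{\{|f|<1\}}\det\Big(\sum_ja_N(\ip{b_j}z)\,b_j\otimes b_j\Big)dx\,dy.
\end{equation}
For fixed $x$, the matrix in \eqref{eq_mass} is the derivative of the map
\begin{displaymath}
y\mapsto\sum_jJ_N(\ip{b_j}x,\ip{b_j}y)\,b_j.
\end{displaymath}
This map is strictly monotone, hence injective, because each $J_N(t,\cdot)$ is strictly increasing. If $x\in(1-\eta)P$, then by \eqref{eq_J} it sends $\{y:|f(x+iy)|<1\}$ into an $o(1)$-neighborhood of $(1+\eta)\frac{\pi N}2Q_w(x)$. The contribution of these $x$ to \eqref{eq_mass} thus has upper limit at most $(1+\eta)^n\,n!\,2^{-n}\int_P|Q_w|$.

Let $R_\eta$ be the closure of $P\setminus(1-\eta)P$. We expand the determinant by the Cauchy-Binet formula and, for each basis $b_I=(b_j)_{j\in I}$, use $\ip{b_j}z$, $j\in I$, as coordinates. This shows that the points $x\in R_\eta$ contribute at most $n!\sum_I\nu_N^{\otimes n}(b_I(R_\eta))$, where $\nu_N$ is the image under $\re$ of the probability measure on $\Delta$ with density $a_N/(\pi N)$. Pulling back to the disc, we see that $\nu_N$ converges weakly to $w(t)dt$. The upper limit of this contribution is therefore at most $n!\sum_I(w\,dt)^{\otimes n}(b_I(R_\eta))$, which tends to $0$ with $\eta$. This proves \eqref{eq_polytope} for $w_p$.

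Now let $w$ be continuous, and let $p_0$ be the increasing map which transports the law of $\cos\theta$ to $w(t)dt$. Its derivative is even, positive, continuous and integrable on $(-1,1)$. Approximating $p_0'$ locally uniformly and in $L^1$ by positive even polynomials, we find polynomials $p_l$ as above with $w_{p_l}\to w$ pointwise on $(-1,1)$. As these are probability densities, the convergence also holds in $L^1$. By Carath\'eodory's theorem,
\begin{displaymath}
|Q_{w_{p_l}}(x)|\leq\frac{2^n}{n!}\sum_I|\det b_I|\prod_{j\in I}w_{p_l}(\ip{b_j}x),
\end{displaymath}
and the right hand side converges in $L^1(P)$. Hence \eqref{eq_polytope} passes to the limit.
\endproof

\section{The dual ball of an almost minimizer}

In this section $(V_\nu,B_\nu)$, $\nu\in\mathbb N$, is a sequence of normed spaces of dimensions $n_\nu\geq\nu$, and a free ultrafilter on $\mathbb N$ is fixed. Sets, vectors and maps depend on $\nu$, and we omit this index. Numerical parameters are independent of $\nu$ unless we say otherwise. Limits and the symbol $o(\cdot)$ refer to the ultrafilter, and relations are meant to hold for {\it almost all} $\nu$, i.e. on a member of the ultrafilter.

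We will often use the {\it diagonal argument}: if each of the statements $P_1,P_2,\ldots$ holds for almost all $\nu$, then there is $J=J_\nu$ with $\lim J=\infty$ such that $P_1,\ldots,P_J$ hold for the index $\nu$. One takes the largest possible $J\leq\nu$.

\begin{Definition}
The defect of a Borel set $A\subset B^\circ$ is
\begin{displaymath}
d(A):=\lim\frac1n\log\frac{|B^\circ|}{|A|}\in[0,\infty].
\end{displaymath}
We call $A$ large if $d(A)=0$.
\end{Definition}

If a union of a fixed number of sets is large, then one of them is large.

\begin{Proposition}[Alignment of norming vectors]\label{prop_align}
Suppose that $\vp(B)\leq(4+1/\nu)^n/n!$. Then there is a large symmetric convex body $M\subset B^\circ$ with the following property. For each $\eta>0$ there is $s>0$ such that, whenever $A\subset M$ is large and $y:A\to B$ is a Borel map with $\ip\xi{y(\xi)}\geq1-s$, there exists $b\in B^\circ$ with
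\begin{displaymath}
d\big(\{\xi\in A:\ip b{y(\xi)}\geq1-\eta\}\big)\leq\eta.
\end{displaymath}
\end{Proposition}

\proof
Fix $0<\sigma<1$ and put $\lambda:=\nu^{-1/2}$. For $x$ in the shell $B_\sigma:=\{1-\sigma\leq\|x\|\leq1\}$, consider the non-empty cap
\begin{displaymath}
L_x:=\{b\in B^\circ:\ip bx\geq1-\sigma\}.
\end{displaymath}
Let $w$ be the even weight which equals $1$ on $[0,1-\sigma]$ and increases linearly to $1+\lambda$ on $[1-\sigma,1]$. Then $\int_0^1w=1+\lambda\sigma/2$, and $B^w_x=B^\circ$ outside the shell. Since $1/\nu=o(\lambda)$ and $\lambda n\geq\sqrt n$, Proposition \ref{prop_weighted} and the hypothesis give
\begin{displaymath}
\int_{B_\sigma}|B^w_x|\,dx\geq(n+1)^2\left(1+\frac{\lambda\sigma}3\right)^n|B|\,|B^\circ|.
\end{displaymath}

The body $B^w_x$ lies in the convex hull of $B^\circ$ and $\pm(1+\lambda)L_x$. Rounding down the last two coefficients of a convex combination, we see that it is covered by the bodies
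\begin{displaymath}
T_x:=\left(1-\beta-\beta'+\frac{2\lambda}n\right)B^\circ+(1+\lambda)(\beta L_x-\beta'L_x),
\end{displaymath}
where $\beta,\beta'\geq0$ are multiples of $1/n$ with $\beta+\beta'\leq1$. We may thus choose one pair $(\beta,\beta')$, depending on $\nu$, for which
\begin{displaymath}
\int_{B_\sigma}|T_x|\,dx\geq\left(1+\frac{\lambda\sigma}3\right)^n|B|\,|B^\circ|.
\end{displaymath}
On the other hand $T_x\subset(1+\lambda(\beta+\beta'+2/n))B^\circ$. This has two consequences. First, $\beta+\beta'\geq\sigma/4$. Second, the set $S_\sigma:=\{x\in B_\sigma:|T_x|\geq|B^\circ|\}$ satisfies
\begin{equation}\label{eq_S}
|S_\sigma|\geq(1+3\lambda)^{-n}|B|=e^{-o(n)}|B|.
\end{equation}

Define a seminorm $\psi_\sigma\leq\|\cdot\|$ on $V$ and a symmetric convex body $M_\sigma\subset B^\circ$ by
\begin{displaymath}
\psi_\sigma(y):=\frac1{|S_\sigma|}\int_{S_\sigma}\frac{h_{L_x}(y)+h_{L_x}(-y)}2\,dx,\qquad h_{M_\sigma}:=\Big(1-\frac\sigma4\Big)\|\cdot\|+\frac\sigma4\psi_\sigma.
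\end{displaymath}
By the Brunn-Minkowski inequality, the Minkowski average of the bodies $\frac12(T_x-T_x)$, $x\in S_\sigma$, has volume at least $|B^\circ|$. Since $\beta+\beta'\geq\sigma/4$, its support function is at most $h_{M_\sigma}+3\lambda\|\cdot\|\leq(1+4\lambda)h_{M_\sigma}$. Hence
\begin{displaymath}
|M_\sigma|\geq(1+4\lambda)^{-n}|B^\circ|.
\end{displaymath}
By the diagonal argument, this holds simultaneously for $\sigma=4^{-j}$, $1\leq j\leq J$, where $\lim J=\infty$. We set
\begin{displaymath}
M:=2^{-J}B^\circ+\sum_{j=1}^J2^{-j}M_{4^{-j}}\subset B^\circ.
\end{displaymath}
This body is large, again by the Brunn-Minkowski inequality.

Given $\eta$, choose $t=2^{-j}\leq\eta/2$ with $j\geq1$, and put $\sigma:=t^2$, $s:=t^4/16$. Suppose that $\xi\in M$, $y\in B$ and $\ip\xi y\geq1-s$. Then
\begin{displaymath}
1-s\leq h_M(y)\leq1-\frac{t\sigma}4\big(1-\psi_\sigma(y)\big),
\end{displaymath}
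so that $1-\psi_\sigma(y)\leq t/4$. The non-negative function $x\mapsto1-h_{L_x}(y)$ therefore has mean at most $t/2$ on $S_\sigma$. It follows that $h_{L_x}(y)\geq1-t$ on at least half of $S_\sigma$, and for these $x$ we have
\begin{displaymath}
\|x+ty\|\geq1-\sigma+t(1-t)=1+t(1-2t).
\end{displaymath}
Choose a Borel map $b:V\to B^\circ$ with $\ip{b(z)}z=\|z\|$. Since $\|x\|\leq1$, the last inequality implies $\ip{b(x+ty)}y\geq1-2t\geq1-\eta$.

We apply this to $y=y(\xi)$ for each $\xi\in A$ and substitute $z=x+ty(\xi)$. Fubini's theorem gives
\begin{displaymath}
\int_{(1+t)B}\big|\{\xi\in A:\ip{b(z)}{y(\xi)}\geq1-\eta\}\big|\,dz\geq\frac12|S_\sigma|\,|A|.
\end{displaymath}
By \eqref{eq_S}, for some $z$ the set under the integral has defect at most $\log(1+t)\leq\eta$.
\endproof

The next proposition does not involve the volume product. Its proof uses James's blocking argument \cite{james} and the midpoint argument of Arias-de-Reyna, Ball and Villa \cite{abv}. Distances are measured in the norm of $V^*$.

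\begin{Proposition}[Concentration]\label{prop_conc}
Fix $k$ and $0<\eps<1$, and suppose that $V^*$ does not contain $\ell_1^k$ up to $\eps$. Then each large symmetric convex body $M\subset B^\circ$ contains a large symmetric convex body $C$ with the following property. For each $s>0$ there is $\eta>0$ such that any two Borel sets $A,A'\subset C$ of defect at most $\eta$ satisfy $\dist(A,A')\leq s$.
\end{Proposition}

\proof
We claim that for each $\tau>0$ there is a bound, independent of $\nu$, on the number of vectors $v_i\in V^*$ such that $\|v_i\|\geq\tau$ and all sums $\sum\pm v_i$ lie in $B^\circ$. Let $l:=2^k$ and $\gamma:=\eps/2$, and suppose that there are $l^j$ such vectors, where $(1+\gamma)^j\tau>1$. Divide them into blocks of size $l$. If each block has a signed sum of norm larger than $(1+\gamma)\tau$, we replace the blocks by these sums and $\tau$ by $(1+\gamma)\tau$, and repeat. As all norms remain at most $1$, this cannot succeed $j$ times. After scaling, we find $u_1,\ldots,u_l$ with $\|u_i\|\geq1$ and $\|\sum\pm u_i\|\leq1+\gamma$ for all signs. Then
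\begin{displaymath}
(1-\gamma)\max|a_i|\leq\Big\|\sum a_iu_i\Big\|\leq(1+\gamma)\max|a_i|.
\end{displaymath}
Since $\ell_1^k$ embeds isometrically in $\ell_\infty^l$, this contradicts the hypothesis and proves the claim.

Call a vector $v$ {\it free} for a symmetric convex body $K\subset B^\circ$ if the symmetric convex set $(K+v)\cap(K-v)\subset K$ is large. Starting with $M$, we pass to this subset as long as there is a free vector of norm at least $\tau$. All signed sums of the vectors used lie in $M$, so by the claim the process stops. Doing this successively for $\tau=1,\frac12,\frac13,\ldots$ gives a decreasing sequence of large symmetric convex bodies. By the diagonal argument there is a large symmetric convex body $K\subset M$ which is contained in each of them for almost all $\nu$. Thus
\begin{equation}\label{eq_free}
\text{every free vector }v\text{ for }K\text{ satisfies }\lim\|v\|=0.
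\end{equation}

Let $E$ be the ellipsoid associated with $K$ in Lemma \ref{lemma_cover}, and let $a\leq1$ be the infimum of all $a'>0$ for which $K\cap a'E$ is large. By the diagonal argument there are numbers $a_\nu$ with limit $a$ such that
\begin{displaymath}
C:=K\cap a_\nu E
\end{displaymath}
is large. We show that any two large sets $A,A'\subset C$ satisfy
\begin{equation}\label{eq_dist}
\lim\dist(A,A')=0.
\end{equation}

We may assume that $A$ and $A'$ are compact. Let $r>0$ and $A_1:=A\setminus(A'+rE)$. By the parallelogram law, the points of $\frac12(A_1+A')\subset K$ have squared $E$-norm at most $a_\nu^2-r^2/4$. If $A_1$ were large, the Brunn-Minkowski inequality would contradict the definition of $a$. Hence $A\cap(A'+rE)$ is large.

This set is contained in $A'+(2K\cap rE)$. Given $j\in\mathbb N$, take $r$ from Lemma \ref{lemma_cover} for the value $1/j$. We obtain a vector $v$ with
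\begin{displaymath}
\Big|A\cap\Big(A'+v+\frac1jK\Big)\Big|\geq e^{-2n/j}|B^\circ|.
\end{displaymath}
By the diagonal argument there are $\delta=o(1)$ and $v$ such that $A\cap(A'+v+\delta K)$ is large. This set lies in $K\cap(v+(1+\delta)K)$. Dividing it by $1+\delta$ and translating, we see that $v/(2+2\delta)$ is free for $K$. By \eqref{eq_free},
\begin{displaymath}
\dist(A,A')\leq\|v\|+\delta=o(1),
\end{displaymath}
which is \eqref{eq_dist}.

Finally, if the assertion failed for some $s$, then for each $j$ there would be two subsets of $C$ of defect at most $1/j$ at distance larger than $s$. The diagonal argument would give two large sets contradicting \eqref{eq_dist}.
\endproof

\proof[Proof of Theorem \ref{mainthm_l1}]
Suppose that the theorem fails for $k$ and $\eps$. Since $\vp(B)=\vp(B^\circ)$, there is a sequence of spaces satisfying the hypotheses of both propositions. Let $M$ be given by Proposition \ref{prop_align} and $C\subset M$ by Proposition \ref{prop_conc}.

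For $0<s<1$, call a compact set $Y\subset B$ {\it $s$-norming} if the set $\{\xi\in C:h_Y(\xi)<1-s\}$ is not large; here $h_\emptyset:=-\infty$. An $s$-norming set $Y$ is non-empty, and $-Y$ is also $s$-norming. Given $b_1,\ldots,b_m\in B^\circ$ and $e\in\{-1,1\}^m$, put
\begin{displaymath}
Y_e:=\{y\in B:\ e_i\ip{b_i}y\geq1-\eps\text{ for }i=1,\ldots,m\}.
\end{displaymath}
We prove by induction on $m$ that {\it for each $s$ there are $b_1,\ldots,b_m\in B^\circ$ such that all $2^m$ sets $Y_e$ are $s$-norming}.

For $m=0$ the only set is $B$. It is $s$-norming because $(1-s)B^\circ$ is not large.

Assume the statement for $m$, and let $s$ be given. Choose $\eta\leq2^{-m}\eps$ as in Proposition \ref{prop_conc} for the distance $s/3$. Then choose $s'\leq s/3$ as in Proposition \ref{prop_align} for this $\eta$. By induction there are $b_1,\ldots,b_m$ for which all $Y_e$ are $s'$-norming. The set
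\begin{displaymath}
A:=\{\xi\in C:h_{Y_e}(\xi)\geq1-s'\text{ for all }e\}
\end{displaymath}
is large, since $C\setminus A$ is a union of $2^m$ sets which are not large. Select Borel maps $y_e:A\to Y_e$ with $\ip\xi{y_e(\xi)}\geq1-s'$, and apply Proposition \ref{prop_align} to their average $y:=2^{-m}\sum_ey_e$. We obtain $b_{m+1}\in B^\circ$ and a set $A'\subset A$ with $d(A')\leq\eta$ on which $\ip{b_{m+1}}{y(\xi)}\geq1-2^{-m}\eps$.

Each of the numbers $\ip{b_{m+1}}{y_e(\xi)}$ is at most $1$, so for $\xi\in A'$ each of them is at least $1-\eps$. This means that $y_e(\xi)\in Y_{(e,1)}$, and therefore
\begin{displaymath}
h_{Y_{(e,1)}}\geq1-\frac s3\quad\text{on }A'.
\end{displaymath}
This support function is $1$-Lipschitz. The subset of $C$ on which it is less than $1-s$ thus has distance at least $2s/3$ from $A'$, and by the choice of $\eta$ it is not large. So $Y_{(e,1)}$ is $s$-norming for each $e$, and so is $Y_{(e,-1)}=-Y_{(-e,1)}$. This completes the induction.

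Now take $m=k$ and $s=\frac12$. For almost all $\nu$, all sets $Y_e$ are non-empty. Fix such an index. Given real numbers $a_i$, choose signs $e_i$ with $a_ie_i=|a_i|$ and a point $y\in Y_e$. Then
\begin{displaymath}
\Big\|\sum_ia_ib_i\Big\|\geq\sum_ia_i\ip{b_i}y\geq(1-\eps)\sum_i|a_i|.
\end{displaymath}
Hence $V^*$ contains $\ell_1^k$ up to $\eps$, a contradiction.
\endproof

\proof[Proof of Corollary \ref{cor_type}]
A space of non-trivial type fails to contain $\ell_1^k$ up to $\eps$ for some $k$ and $\eps$, and Theorem \ref{mainthm_l1} applies to its subspaces. A space of trivial type contains $\ell_1^n$ up to $\eps$ for all $n$ and $\eps$ \cite{pisier73}. It therefore has $n$-dimensional subspaces whose volume product is arbitrarily close to $4^n/n!$.
\endproof

\proof[Proof of Theorem \ref{mainthm_girth}]
In both parts, the first inequality follows from \eqref{eq_area}.

Suppose that $x_1,\ldots,x_k$ span $\ell_1^k$ up to $\delta:=k^{-2}$ in $V$. Consider the symmetric closed polygon with vertices $p_1,\ldots,p_k,-p_1,\ldots,-p_k$, where
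\begin{displaymath}
p_j:=\frac1{k-1}\Big(\sum_{i<j}x_i-\sum_{i>j}x_i\Big).
\end{displaymath}
Each edge has length at most $2/(k-1)$. Along an edge the norm is convex with values in $[1-\delta,1]$, so its total variation is at most $2\delta$. The radial projection of the polygon to $\partial B$ thus has length at most
\begin{displaymath}
\frac{2k}{1-\delta}\left(\frac2{k-1}+2\delta\right),
\end{displaymath}
which is less than $4+\eps$ if $k$ is large enough. Since the quotient girth does not exceed the girth, the first statement follows from Theorem \ref{mainthm_l1}.\\

For the second statement, fix $\gamma>0$. If the quotient girth of $V$ is at least $2\pi-c$, the same is true for each two-dimensional subspace. The quotient girth is continuous on the compact space of normed planes \cite{faifman} and attains its maximum $2\pi$ only at the Euclidean plane \cite{bernig}. Hence, if $c$ is small enough in terms of $\gamma$, then
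\begin{equation}\label{eq_bessel}
\ip b{x_0}^2+\ip bv^2\leq1+\gamma
\end{equation}
for all $x_0,v\in B$ and $b,b_0\in B^\circ$ with $\ip{b_0}{x_0}=1$ and $\ip{b_0}v=0$. Indeed, this is a statement about one plane. In the Euclidean plane it holds with $\gamma=0$ by Bessel's inequality, and the general case follows by compactness.

Let $w(t):=(1+\gamma-t^2)^{-1/2}$. For $x\in B\setminus\{0\}$ put $x_0:=x/\|x\|$ and choose $b_0$ as above. By \eqref{eq_bessel}, each $\xi\in B^w_x$ has norm at most $1$ on $\ker b_0$, and $|\ip\xi{x_0}|\leq\gamma^{-1/2}$. So $B^w_x$ lies in a cylinder whose base is the projection of $B^\circ$ along $b_0$ and whose axis is $\gamma^{-1/2}[-b_0,b_0]$. A Steiner symmetral of $B^\circ$ contains the double cone over the same base with apexes $\pm b_0$. Therefore $|B^w_x|\leq n\gamma^{-1/2}|B^\circ|$, and Proposition \ref{prop_weighted} gives
\begin{displaymath}
\vp(B)\geq\frac{\sqrt\gamma}{n\cdot n!}\left(4\arcsin\frac1{\sqrt{1+\gamma}}\right)^n.
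\end{displaymath}
It remains to choose first $\gamma$ small and then $n_0$ large.
\endproof

\end{document}
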